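\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\title{An extension problem for general integro-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Caffarelli and Silvestre realized the fractional Laplacian as the Dirichlet to Neumann map of an equation $\sum a_{ij}u_{ij}=0$ in the upper half space, and raised the problem of describing all the operators that arise in this way. We give a necessary and sufficient condition in every dimension $n\ge2$. No extra hypothesis is needed when the Neumann data are prescribed on bounded sets. On the whole of $\R^n$ the characterization holds for kernels with doubling tails. In particular, stable operators with any positive continuous angular density, symmetric or not, and fractional Laplacians of variable order have extensions with smooth coefficients.
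\end{abstract}

\section{Introduction}

Take $0<s<1$ and $f\in C_c^\infty(\R^n)$, and let $u$ be the bounded solution of
\[ \Delta_xu+y^{2-1/s}u_{yy}=0 \quad\text{in } H=\R^n\times(0,\infty),\qquad u(x,0)=f(x). \]
The main theorem of Caffarelli and Silvestre \cite{CS} says that $u_y(x,0)$ is a negative multiple of $(-\Delta)^sf(x)$; see \cite{MO} for its probabilistic ancestor. In their last section they consider a general equation
\begin{equation}\label{eq}
A:D^2u=\sum a_{ij}(x,y)\,u_{ij}=0\quad\text{in }H,
\end{equation}
whose coefficients may be only measurable and may degenerate at $y=0$. They raise the problem of characterizing the resulting operators $f\mapsto u_y(\cdot,0)$. That problem is the subject of this paper.

The known characterizations concern coefficients independent of $x$. Kwa\'snicki and Mucha \cite{KM} showed that the rotation invariant equations give exactly the complete Bernstein functions of $-\Delta$. For $n=1$, Kwa\'snicki \cite{K} dropped the symmetry and obtained the operators with completely monotone kernels. He lists the case of coefficients depending on $x$ as open. One can also replace $\Delta_x$ by another diffusion operator and obtain functions of it \cite{ST,AH}. In the direct problem, the kernel has been estimated for uniformly elliptic equations \cite{GKS} and for symmetric diffusions \cite{KaMu}. These results do not provide an extension for a general stable operator when $n\ge2$, or for an operator of variable order.

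We allow any measurable symmetric $A$ whose eigenvalues lie between two positive constants on each compact subset of $H$. Solutions belong to $W^{2,n+1}_{loc}$. We call \eqref{eq} an \emph{extension of $L$ over} an open set $\Omega\subset\R^n$ if there are probability measures $\omega^X$ on $\R^n$, $X\in H$, with the following property. For each $f\in C_c^\infty(\R^n)$, the function $u_f(X)=\int f\,d\omega^X$ solves \eqref{eq}, takes the boundary values $f$ continuously, vanishes at infinity, and satisfies
\begin{equation}\label{neumann}
\lim_{y\to0}\frac{u_f(x,y)-f(x)}{y}=Lf(x)\quad\text{locally uniformly in }\Omega .
\end{equation}

Fix $\chi\in C_c^\infty(\R^n;\R^n)$ with $\chi(z)=z$ in $B_1$. Fix a smooth $\phi$ that equals $|z|^2$ near $0$, is positive elsewhere, and equals $1$ outside $B_1$. Write $\chi_x=\chi(\cdot-x)$ and $\phi_x=\phi(\cdot-x)$. A \emph{jump operator} on $\Omega$ is one of the form
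\begin{equation}\label{jump}
Lf(x)=b(x)\cdot\nabla f(x)+\int_{\R^n}\big(f(z)-f(x)-\chi_x(z)\cdot\nabla f(x)\big)\,K_x(dz),\qquad x\in\Omega,
\end{equation}
where $b$ is continuous, $K_x\ge0$ has no atom at $x$, and $\phi_xK_x$ is a finite measure depending weakly continuously on $x$.

Let $\omega$ be a probability measure on $\R^n$ with full support. Denote by $\cM(\omega)$ the set of measures lying between two positive multiples of $\omega$, and write $\kappa\preceq K_x$ if $\kappa\le K_x$ on $\R^n\setminus\{x\}$. The condition on the kernel is the following.
\begin{itemize}
\item[(K)] For each compact $\Gamma\subset\Omega$ and $\eps>0$ there are finitely many $\kappa\in\cM(\omega)$, of mass larger than $1/\eps$, such that for every $x\in\Gamma$ one of them satisfies
\[ \kappa\preceq K_x,\qquad \int\phi_x\,d(K_x-\kappa)<\eps . \]
\end{itemize}

\begin{thm}\label{local}
Let $n\ge2$. If $L$ has an extension over $\Omega$, then it is a jump operator on $\Omega$ and satisfies {\rm(K)} for some $\omega$. Conversely, a jump operator on $\Omega$ satisfying {\rm(K)} has an extension over every $\Omega'\Subset\Omega$, with $A\in C^\infty(H)$.
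\end{thm}

For translation invariant operators the answer is explicit.

\begin{cor}\label{levy}
Let $n\ge2$. A translation invariant operator has an extension over every ball if and only if it has the form \eqref{jump} with $b$ constant and $K_x=k(z-x)\,dz$, where $k:\R^n\to(0,\infty]$ is lower semicontinuous, $\int\phi k<\infty$ and $\int k=\infty$.
\end{cor}

A single equation that works on all of $\R^n$ requires a condition at infinity as well (Remark \ref{osc}). Put $m(x)=K_x(B_1)$ for $|x|\ge2$ and $m(x)=1$ otherwise.
\begin{itemize}
\item[(K$_\infty$)] The function $m$ is bounded. For each $R$ and $\eps>0$ there are finitely many $\kappa\in\cM(\omega)$, of mass larger than $1/\eps$, such that whenever $|x|$ is large enough one of them satisfies
\[ \kappa\preceq K_x/m(x),\qquad \big(K_x/m(x)-\kappa\big)(B_R)<\eps . \]
\end{itemize}

\begin{thm}\label{global}
Let $n\ge2$ and let $L$ be a jump operator on $\R^n$. If {\rm(K)} and {\rm(K$_\infty$)} hold with the same $\omega$, then $L$ has an extension over $\R^n$ with $A\in C^\infty(H)$. For this equation every bounded continuous $f$ has a unique bounded solution, and \eqref{neumann} holds for all $f\in C^3_b(\R^n)$. The two conditions are also necessary for an extension over $\R^n$, provided that
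\begin{equation}\label{doubling}
\limsup_{|x|\to\infty}K_x(B_R)/K_x(B_1)<\infty\quad\text{for every }R.
\end{equation}
\end{thm}

Hypothesis \eqref{doubling} holds, for instance, for every kernel comparable to that of a fractional Laplacian.

\begin{cor}\label{examples}
Let $n\ge2$ and $\lambda\ge0$. Let $b:\R^n\to\R^n$ and $s:\R^n\to(0,1)$ be continuous, and let $a$ be uniformly continuous on $\R^n\times S^{n-1}$ and bounded between two positive constants. Then the operator \eqref{jump} with
\[ K_x(dz)=a\Big(x,\frac{z-x}{|z-x|}\Big)\frac{e^{-\lambda|z-x|}}{|z-x|^{n+2s(x)}}\,dz \]
has an extension over $\R^n$ with $A\in C^\infty(H)$.
\end{cor}

Our coefficients are not explicit, and their ellipticity ratio is not controlled as $y\to0$. We build the measures $\omega^X$ by repeated convex combination and implement each combination by a thin tube of fast diffusion. The use of thin fibres to create nonlocal interactions in dimension three comes from homogenization, notably from Camar-Eddine and Seppecher \cite{CES}, where symmetric forms are obtained as limits. We also use the point singularities of Gilbarg and Serrin \cite{GS}, and our trees of convex combinations resemble the laminates of convex integration \cite{MS}. The main difficulty is to obtain $L$ exactly, while keeping \eqref{neumann} valid inside the tubes. Lemmas \ref{carrier} and \ref{key} do this by letting each stage absorb the error of the previous one.

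Capital letters $X=(x,y)$ denote points of $\R^{n+1}$, and $z\in\R^n$ is identified with $(z,0)$. We write $|\mu|$ for the mass of a measure, $\mu(f)=\int f\,d\mu$, and $\omega_V$ for the normalized restriction of $\omega$ to $V$. A cylinder is the product of an open ball of $\R^n$ and a bounded open interval.

\section{Properties of an extension}

We first prove that the conditions are necessary. Let \eqref{eq} be an extension of $L$ over $\Omega$. Put $\omega=\omega^{(0,1)}$, $\omega^z=\delta_z$ for $z\in\R^n$, and $L1=0$. Then $\omega^Z$ is weakly continuous on $\overline H$.

\subsection{Harmonic measure}\label{hm}

Apply the Harnack inequality and H\"older estimate of Krylov and Safonov \cite[\S9.8]{GT} to the functions $u_f$ with $f\ge0$. They show that $\omega$ has full support, that $\omega^Z\in\cM(\omega)$ for $Z\in H$, and that $Z\mapsto d\omega^Z/d\omega$ is continuous into $L^\infty(\omega)$. Hence the mixtures $\int\omega^Z\,p(dZ)$, with $p$ carried by a fixed compact subset of $H$ and $|p|$ in a fixed compact subinterval of $(0,\infty)$, form a compact set of densities bounded away from zero. We call it a \emph{compact family}. Take a fine finite net in such a family and multiply it by a number slightly less than $1$. This gives finitely many elements of $\cM(\omega)$ that approximate all members of the family from below, as closely as we wish.

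Let $W\subset H$ be a cylinder, or the exterior of a half ball, and let $X\in W$. By the maximum principle and the Hahn--Banach theorem there is a probability measure $p$ on $\partial W$ with $u(X)=\int u\,dp$ for all solutions continuous on $\overline W$. In the second case we include $\infty$ in $\partial W$. In particular $\omega^X=\int\omega^Z\,p(dZ)$, with $\omega^\infty=0$.

\subsection{The form of the operator}

It is enough to consider a compact set $\Gamma$ contained in a ball $B\Subset\Omega$. By the Banach--Steinhaus theorem, $L$ is continuous and \eqref{neumann} is uniform over compact sets of test functions, such as $\{\phi_x-1:x\in\Gamma\}$. Given $\gamma>0$, it follows that for small $h$
\[ \big|u_{\phi_x}(z,t)-\phi_x(z)-t\,L\phi_x(x)\big|\le\gamma t+\tfrac12\phi_x(z)\qquad(x\in\Gamma,\ z\in\overline B,\ 0\le t\le h). \]
Let $p$ correspond to $W=B\times(0,h)$ and $X=(x,y)$. Integrate this inequality against $p$, use $\int t\,dp=y$, and compare with the same inequality at $X$. We get $\int\phi_x(z)\,dp\le4\gamma y$. So the side of $W$ has measure at most $C\gamma y$, and the top has measure between $y/2h$ and $y/h$. Therefore
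\[ \tau^X=\frac1y\int_{\rm top}\omega^Z\,p(dZ)\quad\text{satisfies}\quad \tau^X\le\frac{\omega^X}y,\quad |\tau^X|\ge\frac1{2h},\quad\int\phi_x\,d\Big(\frac{\omega^X}y-\tau^X\Big)\le C\gamma, \]
and $\tau^X$ lies in a compact family that does not depend on $X$.

Since $\gamma$ is arbitrary, every sequence $y\to0$ has a subsequence along which $\phi_x\omega^X/y$ converges in total variation. The limit has no atom at $x$, so we may write it as $\phi_xK_x$. It satisfies $K_x(g\phi_x)=L(g\phi_x)(x)$ for $g\in C_c^\infty+\R$. Thus it is independent of the subsequence and weakly continuous in $x$. The integrand in \eqref{jump} is bounded by a multiple of $\phi_x$, so \eqref{jump} holds with $b(x)=L\chi_x(x)$. Finally, a limit point of $\tau^X$ as $y\to0$ is $\preceq K_x$, and approximating the compact family from below gives (K).

\subsection{The condition at infinity}

Suppose now that $\Omega=\R^n$ and that \eqref{doubling} holds. Take $f\in C_c^\infty(B_{3/2})$ with $f\ge1_{B_1}$. By \eqref{neumann}, $u_f\le Cy$ on $\{|X|=2\}$, and hence also on $\{|X|\ge2\}$. So $m$ is bounded.

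Given $R\ge1$ and $\eps<1$, choose $r>R+1$ with $\omega^Z(B_1)<\eps/4$ on the closed hemisphere $S=\{|Z|=r\}$. On $S$ we have $\omega^Z(B_{r+1})\ge c>0$. For large $|x|$, let $p$ correspond to $X=(x,y)$ and the exterior of $S$. Then $\omega^X=\int_S\omega^Z\,dp$ on $B_R$, and
\[ \limsup_{y\to0}p(S)/y\le K_x(B_{r+1})/c\le Cm(x). \]
Choose $h$ such that $C\omega^Z(B_R)<\eps/2$ on the part of $S$ below height $h$, and let $S'$ be the rest of $S$. A limit point $\tau$ of $(ym(x))^{-1}\int_{S'}\omega^Z\,dp$ satisfies $\tau\preceq K_x/m(x)$ and $(K_x/m(x)-\tau)(B_R)\le\eps/2$. In particular $\tau(B_1)\ge1/2$, so $2/\eps\le|\tau|\le C$. These measures lie in a compact family, and (K$_\infty$) follows.

\section{Equations with prescribed averages}\label{pde}

The aim of this section is to implement finitely many convex combinations, approximately, by one smooth equation. From now on $n\ge2$. A \emph{smooth matrix} is smooth and positive definite on all of $\R^{n+1}$. We fix cylinders $D\Subset D'\Subset H$, where $D$ may be empty.

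\subsection{Pins}

A matrix $A$ is \emph{pinned} at a finite set $F\subset D'$ if it is smooth and positive definite off $F$ and each $Z\in F$ has a barrier, that is, a positive supersolution in a punctured neighborhood of $Z$ that tends to $0$ at $Z$. Perron's method then solves the Dirichlet problem in $D'\setminus F$ with continuous data on $\partial D'\cup F$.

\begin{lemma}\label{lattice}
Let $A$ be a smooth matrix. For small $h$ there is a matrix $A_h$, equal to $A$ on $\overline D$ and pinned at a set $F\subset D'\setminus\overline D$, whose harmonic measure $\lambda^X$ on $\partial D'\cup F$ satisfies $\int|Z-X|^2\,d\lambda^X\le Ch$ for all $X\in\overline{D'}\setminus D$.
\end{lemma}

\begin{proof}
Let $F$ consist of the $Z\in h\mathbb Z^{n+1}$ with $B(Z,h/2)\subset D'\setminus\overline D$. Every point of $\overline{D'}\setminus D$ is within $Ch$ of $F$. Let $M=4\max_{\overline{D'}}\operatorname{tr}A$, take a cutoff $\psi$ equal to $1$ on $[0,1/8]$ and to $0$ beyond $1/4$, and put
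\[ A_h=A+M\sum_{Z\in F}\psi\Big(\frac{|X-Z|}h\Big)\frac{(X-Z)\otimes(X-Z)}{|X-Z|^2}. \]
These matrices are uniformly elliptic, independently of $h$. Choose an increasing $\beta$ with $\beta(0)=0$ such that $-r\beta''/\beta'$ increases smoothly from $1/2$ near $r=0$ to a large constant for $r\ge1/8$. Then $\beta$ is bounded. With $r=|X-Z|/h$, the function $\beta_Z=h^2\beta(r)$ satisfies $A_h:D^2\beta_Z\le-c\beta'(r)/r$ in $D'\setminus F$. This follows from the choice of $M$ when $r\le1/8$, and from the choice of the large constant otherwise. So $A_h$ is pinned. Moreover $\Phi=\min_Z\beta_Z\le Ch^2$ is a viscosity supersolution, with $A_h:D^2\Phi\le-c$ outside $D$.

Given $X\notin D$, choose a unit vector $e$ with $t(Y)=(Y-X)\cdot e<0$ on $D$. Let $\ell$ be the diameter of $D'$. If $C_1$ and $C_2$ are large, then
\[ |Y-X|^2-C_1t(t+\ell)+t_+^2/h+C_1^2\ell^2h+C_2\Phi/h \]
is a supersolution in $D'\setminus F$. It is at least $|Y-X|^2$, and its value at $X$ is at most $Ch$.
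\end{proof}

A \emph{circuit} is a pinned matrix together with, for each $Z\in F$, a probability measure $p_Z$ with finite support in $\overline{D'}\setminus F$. Its solutions are the $u\in C(\overline{D'})$ that satisfy the equation off $F$ and $u(Z)=\int u\,dp_Z$ on $F$. A maximum at a pin is also attained off $F$, so the maximum principle holds. The values at the pins are therefore determined by an invertible finite linear system. Hence a circuit has a unique solution with given continuous values on $\partial D'$, and this solution depends continuously on the positions of the atoms of the $p_Z$.

\subsection{Wires}

\begin{lemma}\label{wire}
Let $u$ solve a circuit $(A,p)$, with values in a finite dimensional space. Let $S=[P,Q]\subset D'$ be a segment. Assume that either $S\cap F=\emptyset$, or $S\cap F=\{Z\}$ and $p_Z$ is carried by $\{P,Q\}$ with barycenter $Z$. For $Y\in F'=F\setminus S$, let $p_Y'$ be a finitely supported measure on $\overline{D'}\setminus F$ that becomes $p_Y$ when its mass on $S$ is moved to $P$ and $Q$ with the same barycenter. Let $l$ be affine on $S$ and equal to $u$ at $P$ and $Q$.

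There are matrices $A_i$, pinned at $F'$ and equal to $A$ outside neighborhoods shrinking to $S$, with the following property. The solutions $u_i$ of $(A_i,p')$ with $u_i=u$ on $\partial D'$ converge to $u$ locally uniformly in $\overline{D'}\setminus S$, and to $l$ on $S$. If $X_i\to X\in S$, all limit points of $u_i(X_i)$ lie in the segment $[u(X),l(X)]$.
\end{lemma}

\begin{proof}
Write $Q=P+\ell e$ with $|e|=1$, let $t=(X-P)\cdot e$, and let $r$ be the distance to the line through $S$. Take $\delta=\delta_i\to0$ and a smooth $\psi\ge0$ that is positive exactly on $N_i=\{-\delta<t<\ell+\delta,\ r<\delta\}$. If $Z$ is present, first smooth $A$ inside $B(Z,\delta/2)$. Then add $M\psi\,e\otimes e$ and call the result $A_i$.

To choose $M$, note that $-r^{-q}$ is a supersolution for $\delta/2\le r\le2\delta$ if $q$ is large. From it we get $\delta'<\delta$ and a smooth $\beta(r)\ge0$ that is a supersolution for $\delta'\le r\le2\delta$, with $\beta\le1/i$ for $r\le\delta$ and $\beta(2\delta)\ge1$. We take $M$ so large that $\Phi_i=\beta(r)+t(\ell-t)/i$ is a supersolution for $A_i$ in $\{0\le t\le\ell,\ r\le2\delta\}$. The matrices do not depend on $u$, so by composing with linear functionals we may assume that $u$ is scalar.

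For each closed subsegment $S'$ without pins there is a supersolution $w\ge0$ for $A$ in $D'\setminus(S'\cup F)$ that tends to $\infty$ at $S'$. Indeed, the Green function of a smooth neighborhood of $S'$ is comparable to $|X-Y|^{1-n}$ near its pole \cite{HS}. Its integral over $S'$ diverges at $S'$ because $n\ge2$. Multiply this integral by a cutoff and add a large positive concave quadratic. In particular, bounded solutions extend across $S\setminus F$.

The $u_i$ are bounded. By interior estimates and barriers, a subsequence converges locally uniformly in $\overline{D'}\setminus S$ to some $v$, which extends continuously to $P$ and $Q$. Let $\bar l(t)$ be the affine function agreeing with $v$ at these points. Given $\gamma>0$, we have $|v-v(P)|\le\gamma+C|X-P|$. On the boundary of the $\varrho$-neighborhood of $S$ this gives
\[ |u_i-v(P)|\le2\gamma+C(t+3\varrho) \]
for large $i$. The right side is affine, so the inequality also holds inside. Thus $u_i(X_i)\to v(P)$ whenever $X_i\to P$, and the same is true at $Q$. Comparison with $C\Phi_i+o(1)$ now shows that $u_i-\bar l\to0$ uniformly on $\overline{N_i}$.

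Let $\tilde v$ solve the Dirichlet problem for $A$ with data $v$ on $\partial D'\cup F'$ and, if $Z$ is present, $\bar l(Z)$ at $Z$. Let $X_i\to X$, and let $c>0$ be such that the compact set $S_c=\{\bar l-\tilde v\ge c\}\cap S$ does not contain $X$. Cover $S_c$ by finitely many subsegments that avoid $X$ and $Z$, and let $w$ be the sum of their supersolutions. For $\gamma>0$ and large $i$ we have $u_i-\tilde v\le c+\gamma w$ on $\overline{N_i}\cup\partial D'\cup F'$, and hence everywhere. So $\limsup u_i(X_i)\le\tilde v(X)+c$. There is a symmetric lower bound. Thus $v=\tilde v$ off $S$, and for $X\in S$ the limit points lie between $\tilde v(X)$ and $\bar l(X)$.

Passing to the limit in the conditions at $F'$, we see that $\tilde v$ solves $(A,p)$. Therefore $\tilde v=u$ and $\bar l=l$, and the whole sequence converges.
\end{proof}

\subsection{Trees of averages}

Let $\cP$ be a convex subset of a normed space. Let $\cO$ be a relatively open subset of $H\times\cP$ whose fibers $\cO_X=\{\mu:(X,\mu)\in\cO\}$ are convex. Let $\cA\subset\cO$ be finite, and let $G:\partial D'\to\cP$ be continuous with graph in $\cO$.

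A pair $(X,\mu)$ is \emph{generated} if it is the root of a finite binary tree of pairs of the following kind. Each leaf lies in $\cA$ or in the graph of $G$. Every other vertex is a strict convex combination of its two children, and the segment joining the children lies in $\cO$. The root is then a convex combination of the leaves. Its \emph{weight} is the total coefficient of the leaves in $\cA$.

\begin{prop}\label{realize}
Let $D\subset\{y>\theta\}$, let $A$ be a smooth matrix, and let $U\in C(\overline D;\cP)$ be a solution whose graph over $D$ contains $\cA$. Assume that $U$ and $G$ take values in a finite dimensional subspace. Let $\sigma>0$. Suppose that $\Sigma$ is a compact set of pairs, generated with weight at most $1/2$, whose positions cover $\overline{D'}\setminus D$, and that
\[ \|\mu-U(X)\|\le\sigma\quad\text{for }(X,\mu)\in\Sigma\text{ with }X\in\partial D. \]
Let $w_1,\dots,w_N$ be generated, and let $\Gamma\subset D$ be a compact set over which $\cO$ is empty. Then there is a smooth matrix $A'$, equal to $A$ on $\Gamma$, whose solution $U'$ in $D'$ with boundary values $G$ satisfies:
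\begin{enumerate}
\item[(a)] $\|U'-U\|<3\sigma$ on $\Gamma$;
\item[(b)] each $w_i$ is within $3\sigma$ of the graph of $U'$ over $D'$;
\item[(c)] $U'(X)$ is at distance less than $3\sigma\min(1,y/\theta)$ from $\cO_X$ if $X\notin D$, and from the convex hull of $\cO_X\cup\{U(X)\}$ if $X\in D$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $A_h$ and $F$ from Lemma \ref{lattice}. For $Z\in F$ choose $(Z,\mu_Z)\in\Sigma$ and a tree for it, and let $p_Z$ be the distribution of the positions of its leaves. Put $\mu_Z=G(Z)$ on $\partial D'$. Let $W$ solve this circuit with boundary values $G$, and let $e=\max_{\overline D}\|W-U\|$, with $e=0$ if $D=\emptyset$.

In these trees and in those of the $w_i$, replace the value at each leaf by the value of $W$, and recompute the convex combinations. Only the leaves in $\cA$ change, and they lie above height $\theta$. So a combination at height $y$ changes by at most $e\min(1,y/\theta)$. The weight bound also gives $\|W(Z)-\mu_Z\|\le e/2$. For $X\in\overline{D'}\setminus D$ write
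\[ W(X)=\int\big(W(Z)-\mu_Z\big)\,d\lambda^X+\int\mu_Z\,d\lambda^X . \]
If $X\in\partial D$, Lemma \ref{lattice} and the compactness of $\Sigma$ give $\|W(X)-U(X)\|\le e/2+\sigma+o(1)$ as $h\to0$. By the maximum principle, $e\le2\sigma+o(1)$. In general the first integral has norm at most $e\min(1,y/\theta)$, because $\lambda^X$ has barycenter $X$. The second is within $o(1)$ of $\cO_X$, because a compact subset of $\cO$ stays in $\cO$ when its positions are moved slightly.

The pairs that satisfy the inequality in (c) form an open set $\mathcal N$ with convex fibers. We fix $h$ so small that $e<3\sigma$ and $\mathcal N$ contains the graph of $W$ and all the recomputed segments.

Next we put the trees in general position, without changing their coefficients. Contract each of them slightly into $D'$, keeping fixed the roots in $F$, and make all the roots distinct. Working from the roots to the leaves, perturb the vector joining each pair of children. A generic choice ensures that each segment contains no vertex of any tree other than its endpoints and their parent. For small perturbations the estimates above persist, and the segments avoid $\Gamma$.

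Now apply Lemma \ref{wire} to one segment at a time, from the leaves to the roots. Each application replaces two leaves by their parent, or removes a pin if that parent is in $F$. It changes the values assigned to the remaining vertices, and the solution on $\Gamma$, as little as we wish. The graph of the solution stays in $\mathcal N$, since $\mathcal N$ is open with convex fibers. After finitely many steps there are no pins left, and (a)--(c) hold.
\end{proof}

\section{Relation with the integro-differential operator}

We now select the convex combinations to be implemented. Throughout this section $L$ is a jump operator on $\R^n$ that satisfies (K) and (K$_\infty$). By Dini's theorem, the mass of $\phi_xK_x$ outside $\{r<|z-x|<1/r\}$ tends to zero with $r$, locally uniformly in $x$. It follows that the functions $Lf$ with $\|f\|_{C^3}\le1$ are locally bounded and equicontinuous. By (K), $m$ is locally bounded away from zero.

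\subsection{States}

Let $E$ be the space of measures $g\omega$, where $g$ takes finitely many real values and is constant outside a bounded set. Its norm is $\|g\|_{L^\infty(\omega)}$, and $\cP$ is the set of probability measures in it. On $E\times\R^{n+1}$ we add the Euclidean norm to obtain $\|\cdot\|$. The smaller norm $\|\cdot\|_1$ uses total variation on $E$ instead.

A \emph{state} is a triple $v=(\mu,\xi,\eta)\in E\times\R^n\times\R$ with $\mu\ge0$, $\mu\ne0$ and $\eta\ge0$. Its mass is $|v|=|\mu|$ and its position is $X(v)=(\xi,\eta)/|v|$. The states of mass one are the pairs $(X,\mu)$ of Section \ref{pde}, and should be read as candidates for $(X,\omega^X)$. We extend all terminology for pairs to their positive multiples. For $\rho\in E$ with bounded support and $a\in\R^n$, put
\[ [\rho]=\Big(\rho,\int z\,d\rho,0\Big),\qquad q_a(v)=\frac{|v|\,|X(v)-a|^2}{\eta}. \]
By Jensen's inequality, $q_a(\sum v_i)$ is at most the average of the $q_a(v_i)$ with weights $\eta_i$.

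Let $d$ be the chordal distance on $\R^{n+1}\cup\{\infty\}$, normalized so that $d(X,\infty)=(1+|X|^2)^{-1/2}$. Define $\cO(\eps)$ as the set of $(X,\mu)\in H\times\cP$ such that $\int d(X,z)\,d\mu<\eps$ and
\begin{equation}\label{good}
\sup_{\|f\|_{C^3}\le1}\big|\mu(f)-f(x)-yLf(x)\big|<\eps y\qquad\text{if }|X|\le1/\eps .
\end{equation}
This set has convex fibers and is open for $\|\cdot\|_1$.

\begin{lemma}\label{average}
For each $\eps>0$ there is $\eps'>0$ with the following property. Let $v=\sum v_i+[\rho]$, with $\rho\ge0$ and a nonempty finite sum of states $v_i\in\cO(\eps')$. If
\[ \sum\eta_i\,q_a(v_i)+\int|z-a|^2\,d\rho\le\eps'\sum\eta_i \]
for some $a\in\R^n$, then $v\in\cO(\eps)$.
\end{lemma}

\begin{proof}
Normalize $v=(X,\mu)$. It is an average of pairs $(X',\mu')$, each of which is in $\cO(\eps')$ or equal to some $(z,\delta_z)$. The best choice of $a$ is $x$, so the average of $|X'-x|^2$ is at most $\eps'y$. Hence $y\le\eps'$, the average of $|X'-X|$ is at most $\eps'$, and $\int d(X,z)\,d\mu\le2\eps'$. For $|X|\le1/\eps$, $\|f\|_{C^3}\le1$ and small $\eps'$, we have
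\[ \big|\mu'(f)-f(x)-\nabla f(x)\cdot(x'-x)-y'Lf(x)\big|\le(\eps'+\eps/2)y'+C_\eps|X'-x|^2 . \]
When $|X'-x|$ is small in terms of $\eps$, this follows from \eqref{good}, Taylor's formula and equicontinuity. Otherwise it holds because the left side is at most $C(1+|X'-x|)$. Averaging gives \eqref{good} for $v$.
\end{proof}

Fix $\eps_1=1/2$ and $\eps_{k+1}\le\min(\eps_k',\eps_k/6)$. Put $\cO_k=\cO(\eps_k)$ and $R_k=2/\eps_k$. A state is \emph{$k$-far} if
\[ |X(v)|>R_k\quad\text{and}\quad\int d(z,\infty)\,d\mu<\eps_k|v|/2 . \]
A $k$-far state with $\eta>0$ is in $\cO_k$. A state of $\cO_{k+1}$ with $|X(v)|\ge3R_k/2$ is $k$-far.

\subsection{Approximation of the kernel}

\begin{lemma}\label{targets}
There are numbers $r_j\to0$ and maps $s_j=(\kappa_j,\xi_j,\eta_j)$ from $\R^n$ to the states, each with finite range, such that:
\begin{enumerate}
\item[i.] $\kappa_j(x)$ and $\eta_j(x)$ are nondecreasing in $j$, and $\kappa_1\ge c_0\omega$, $\eta_1\ge c_0$ for some $c_0>0$.
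\item[ii.] If $j\to\infty$, $x$ stays bounded and $v$ is a state with $\|v-s_j(x)\|\to0$, then $q_x(v)\to0$, $r_j^2|v|\to0$, and $v$ eventually lies in each $\cO_k$.
\item[iii.] For $i\ge j$ we have $s_i(x)-s_j(x)=[\rho]+h$, where $\rho\ge0$ is carried by $B(x,r_j)$ and the measure in $h$ is nonnegative. Moreover $\int|z-x|^2d\rho+\|h\|_1\to0$ as $j\to\infty$, uniformly in $i$ and for bounded $x$.
\item[iv.] For each $k$ there is $T$ such that, for $|x|>T$ and large $j$, all states within distance $1$ of $s_j(x)$ are $k$-far. Moreover $(\kappa_i-\kappa_j)(\overline B_{2R_k})\to0$ as $j\to\infty$, uniformly in $i\ge j$ and $|x|>T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\nu_x=K_x/m(x)$. For any $j$ and $\eps$ there is a map $\kappa:\R^n\to E\cap\cM(\omega)$ with finite range such that $\kappa(x)\preceq\nu_x$, $|\kappa(x)|>1/\eps$ and
\begin{equation}\label{star}
\int\phi_x\,d(\nu_x-\kappa)<\eps\ \text{ if }|x|\le j+1,\qquad(\nu_x-\kappa)(B_j)<\eps\ \text{ if }|x|>j+1 .
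\end{equation}
Indeed, use (K$_\infty$) for large $x$. On the remaining ball use (K), rounding $1/m$ down to finitely many values. Then approximate the densities from below by elements of $E$.

Suppose $\kappa_{j-1}$ is given, with $\kappa_0=0$. Let $\kappa'$ be the maximum of $\kappa_{j-1}$ and a map as in \eqref{star} with $\eps<2^{-j}$. For $|x|\le j$, $\varrho<1$ and any $\kappa\preceq\nu_x$, the Cauchy--Schwarz inequality gives
\[ \frac1{|\kappa|}\Big(\int|\chi_x|\,d\kappa\Big)^2\le\frac{C_{j,\varrho}}{|\kappa|}+2\int_{B(x,\varrho)}|z-x|^2d\nu_x . \]
So we may take $\eps$ small enough that, for $|x|\le j$ and $\kappa'\le\kappa\preceq\nu_x$,
\begin{equation}\label{mass}
\Big(j+\int|\chi_x|\,d\kappa+\frac{1+|b(x)|}{m(x)}\Big)^2\le2^{-j}|\kappa| .
\end{equation}
Next choose $r_j<2^{-j}$ such that, for $|x|\le j$,
\[ r_j^2|\kappa'|+r_j^2\,\nu_x\{|z-x|\ge r_j/4\}+\int_{B(x,r_j)}|z-x|^2d\nu_x<2^{-j}. \]
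Take a second map $\kappa''$ as in \eqref{star}, with a much smaller $\eps$. For $|x|\le j$, pick $x'$ within $r_j/4$ of $x$ from a fixed finite set, and let $\kappa_j$ be the maximum of $\kappa'$ and the restriction of $\kappa''$ to $\{|z-x'|\ge r_j/2\}$. Then
\begin{equation}\label{outside}
r_j^2|\kappa_j|<2^{-j},\qquad(\nu_x-\kappa_j)\{|z-x|\ge r_j\}<2^{-j}.
\end{equation}
For these $x$ we let $\eta_j=\max(\inf 1/m,\ 2^{-j}\lfloor2^j/m(x)\rfloor)$, and we choose $\xi_j$ with finite range within $2^{-j}$ of
\[ |\kappa_j|\,x+\int\chi_x\,d\kappa_j-b(x)/m(x). \]
For $|x|>j$ we put $s_j=(\kappa',\,j|\kappa'|e_1,\,\inf1/m)$. Property (i) is clear.

Let $v=(\kappa,\xi,\eta)$ be as in (ii), and put $\bar x=\xi/|\kappa|$. By \eqref{mass} and \eqref{outside}, $q_x(v)\to0$ and $r_j^2|v|\to0$. Since $\kappa(\phi_x)$ is bounded and $|\kappa|\to\infty$, the measure $\kappa/|\kappa|$ concentrates at $x$. Uniformly for $\|f\|_{C^3}\le1$, Taylor's formula gives
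\[ \kappa(f)-|\kappa|f(\bar x)=\int\big(f-f(x)-\chi_x\cdot\nabla f(x)\big)d\kappa+\frac{b(x)\cdot\nabla f(x)}{m(x)}+o(1)=\eta\,Lf(\bar x)+o(1). \]
This proves (ii). For (iii), let $\rho$ be the restriction of $\kappa_i-\kappa_j$ to $B(x,r_j)$, and use \eqref{outside} and the fact that $x+\chi_x(z)=z$ on that ball. For (iv), note that $|\kappa_j|\ge j$ and $|X(s_j(x))|\ge\min(|x|-1,j)$, while (K$_\infty$) bounds $\nu_x(B_R)$ for each $R$ and all large $|x|$. The last assertion follows from \eqref{star}.
\end{proof}

\subsection{Accessible states}

Let $\cA\subset\cO_k$ be finite. The states \emph{$k$-accessible from $\cA$} form the smallest set that contains $\cA$ and is closed under positive multiples and the following rules.
\begin{itemize}
\item[(A1)] If $v$ and $w$ are accessible and $[v,w]\subset\cO_k$, then so is $v+w$.
\item[(A2)] If $v\in\cO_{k+1}$ is accessible, $0\le\rho\in E$ is carried by $B(a,r)$, and
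\[ \eta\,q_a(v)+r^2|v|+\int|z-a|^2d\rho<\eps_{k+1}\eta/4, \]
then $v+[\rho]$ is accessible.
\item[(A3)] If $v_1,\dots,v_N$, $N\ge0$, are accessible and $k$-far, and $0\le\rho\in E$ is carried by $\{|z|>2R_k\}$, then every $k$-far state $(\sum\mu_i+\rho,\xi,\eta)$ with $\eta\ge\sum\eta_i$ is accessible.
\end{itemize}
The \emph{weight} of such a derivation is the fraction of the final mass that comes from $\cA$. A \emph{$\tau$-perturbation} of $\cA$ is obtained by replacing each element by a state at distance less than $\tau$.

The next lemma builds a state located near $x$ that can absorb a small error located anywhere.

\begin{lemma}\label{carrier}
Let $\delta=\eps_{k+3}/200$ and $T>2R_{k+3}$. Let $\cB\subset\cO_{k+3}$ be a finite set that contains, for each $z\in\overline B_T$, a state with $q_z<\delta$. Then there are $\tau_*>0$ and states $c(x)$, $x\in\overline B_T$, finite in number and with $\eta=1$, such that the following holds. If $\|h\|_1<\tau_*$ and the measure in $h$ is at least $-\tau_*\omega$, then $c(x)+h$ lies in $\cO_{k+2}$, has $q_x<40\delta$, and is $k$-accessible from every $\tau_*$-perturbation of $\cB$.
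\end{lemma}

\begin{proof}
We may assume that the elements of $\cB$ have $\eta=1$. Choose $r<\delta/2$ with $r^2|a|<\delta$ for all $a\in\cB$. Given $x$, choose $z_0=x,z_1,\dots,z_N$ in $\overline B_T$, with steps at most $r$ and $|z_N|=T$, together with a partition of $\overline B_T$ into Borel sets $V_j\subset B(z_j,r)$. Pick $a_j\in\cB$ with $q_{z_j}(a_j)<\delta$, and put
\[ v_j=a_j+\gamma\,[\omega|_{V_j}],\qquad 0\le j\le N. \]
Let $z_{N+1}=z_N$, and let $v_{N+1}$ have measure $(2/\delta)\,\omega_{\{|z|>T\}}$ and position $(z_N,\delta/2)$. This last state is $(k+3)$-far. For small $\gamma>0$, all the $v_j$ have $\eta=1$ and satisfy the open conditions
\begin{equation}\label{chain}
v_j\in\cO_{k+3},\qquad|v_j|\,|X(v_j)-z_j|^2<\delta,\qquad r^2|v_j|<\delta .
\end{equation}
They are accessible by (A2) for $j\le N$, and by (A3) for $j=N+1$.

Let $w_j=\sum_{i>j}2^{j-i}v_i$ for $j\le N$. Its last coordinate is at least $1/2$, and
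\[ \sum_{i>j}2^{j-i}|v_i|\,|X(v_i)-z_j|^2\le\sum_{l\ge1}2^{-l}\cdot2\delta(1+l^2)=14\delta . \]
By Lemma \ref{average}, the segment $[v_j,w_j]$ lies in $\cO_{k+2}$, and $q_{z_j}<30\delta$ on it. Downward induction with (A1) shows that $c=v_0+w_0=\sum2^{-j}v_j$ is accessible.

Now let $\tilde a_j$ be the perturbed states. Put $h'=h+\sum2^{-j}(a_j-\tilde a_j)$, and let $\mu'$ be its measure. Then $c+h=\sum2^{-j}\tilde v_j$, where
\[ \tilde v_j=\tilde a_j+\big[(\gamma\omega+2^j\mu')|_{V_j}\big],\qquad \tilde v_{N+1}=v_{N+1}+2^{N+1}\big(h'-[\mu'|_{\overline B_T}]\big). \]
If $\tau_*$ is small, the measures $\gamma\omega+2^j\mu'$ are nonnegative, the measure of $\tilde v_{N+1}$ is nonnegative and carried by $\{|z|>T\}$, and each $\tilde v_j$ is close to $v_j$ for $\|\cdot\|_1$. So \eqref{chain} persists and the same argument applies. The same $c$ serves all points near $x$. We conclude by compactness and normalization.
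\end{proof}

Let $\cS(J,\tau)$ be the set of states at distance less than $\tau$ from some $s_j(x)$ with $j\ge J$ and $x\in\R^n$.

\begin{lemma}\label{key}
Given $k\ge1$, $J$ and $\tau>0$, there are a finite set $\cA\subset\cS(J,\tau)\cap\cO_k$, an integer $J'$ and $\tau'>0$ such that every state of $\cS(J',\tau')$ is $k$-accessible from every $\tau'$-perturbation of $\cA$. The set $\cA$ contains a set $\cB$ as in Lemma \ref{carrier}.
\end{lemma}

\begin{proof}
Take $T>2R_{k+3}$ as in Lemma \ref{targets}(iv). By (ii), we may take $\cB=s_l(\overline B_T)$ for a large $l\ge J$. Lemma \ref{carrier} gives $c$ and $\tau_*$, and we put $c(x)=c(Te_1)$ for $|x|>T$. Define
\[ a(x)=s_j(x)-\beta c(x). \]
By (i), (ii) and (iv), we can fix $\beta>0$ so small that the following holds for all large $j$. Each $a(x)$ is a state of $\cS(J,\tau)$ with $\eta>c_0/2$. It is $k$-far if $|x|>T$. It lies in $\cO_{k+2}$ and has $q_x<\delta/2$ if $|x|\le T$. We let $\cA=\cB\cup a(\R^n)$ and $J'=j$, where $j$ is chosen large and then $\tau'$ small.

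Let $i\ge j$ and $\|e\|<\tau'$, and let $\tilde a$ be the perturbation of $a=a(x)$. If $|x|\le T$, then (iii) gives
\[ s_i(x)+e=\tilde a+\beta\big(c(x)+h'\big)+[\rho],\qquad h'=(h+e+a-\tilde a)/\beta . \]
For $j$ large and $\tau'$ small, Lemma \ref{carrier} applies to $h'$. By Lemma \ref{average} and (A1), $v=\tilde a+\beta(c(x)+h')$ is accessible and lies in $\cO_{k+1}$, and $q_x(v)<40\delta\le\eps_{k+1}/5$. Since $r_j^2|v|$ and $\int|z-x|^2d\rho$ are small, (A2) allows us to add $[\rho]$.

If $|x|>T$, define $h'$ by the same formula, with $h=((\kappa_i-\kappa_j)|_{\overline B_{2R_k}},0,0)$. Both $\tilde a$ and $c(x)+h'$ are accessible and $k$-far. The difference $s_i(x)+e-\tilde a-\beta(c(x)+h')$ has a nonnegative measure carried by $\{|z|>2R_k\}$ and a nonnegative last coordinate. So (A3) applies.
\end{proof}

Starting from $J_0=\tau_0=1$, we apply this lemma for $k=1,2,\dots$ and obtain $\cA_k\subset\cS(J_{k-1},\tau_{k-1})$, $\cB_k$, $T_k$, $J_k$ and $\tau_k$. Thus
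\begin{equation}\label{robust}
\text{$\cA_{k+1}$ is $k$-accessible from every $\tau_k$-perturbation of $\cA_k$.}
\end{equation}
At each step we take $\tau_k$ below the corresponding $\tau_*$. We also take it so small that the perturbations of $\cA_k$ stay in $\cO_k$ with heights bounded away from zero, and those of $\cB_k$ still satisfy the hypothesis of Lemma \ref{carrier}. For $k=0$ we put $\cO_0=H\times\cP$ and regard every state as $0$-accessible from the empty set.

\subsection{Boundary values}

Call $(X,\mu)\in\cO_k$ \emph{$k$-safe} if all pairs $(X',\mu)$ with $X'$ near $X$ are $k$-accessible, with weight less than $1/2$, from every $\tau_k$-perturbation of $\cA_k$. A safe pair remains safe when $X$ is moved slightly. By (A1), the safe pairs over a given $X$ form a convex set. Let
\[ D(\theta)=B_{1/\theta}\times(\theta,1/\theta). \]

\begin{lemma}\label{data}
Let $k\ge0$, and consider finitely many states that are $k$-accessible from a finite set $\cA$. For small $\theta$ there is a continuous $G_\theta:\partial D(\theta)\to\cP$, with finite dimensional range and $(k+1)$-safe graph, such that each of these states is a limit, as $\theta\to0$, of states generated in $\cO_k$ from $\cA$ and $G_\theta$. The weights converge as well. On the top and side of $D(\theta)$, $G_\theta$ equals a fixed measure $\pi$ carried by $\{|z|>2R_{k+1}\}$.
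\end{lemma}

\begin{proof}
Let $T=T_{k+1}$, and let $c$ be the corresponding map from Lemma \ref{carrier}. We use two kinds of $(k+1)$-safe pairs. By (A3), $(X,\mu)$ is safe if $|X|>R_{k+1}$ and $\mu$ is carried by $\{|z|>2R_{k+1}\}$. By Lemmas \ref{average} and \ref{carrier} and (A2), the state
\begin{equation}\label{safe}
[\rho]+\theta\big(c(x)+(0,\xi',0)\big)
\end{equation}
is safe for small $\theta$ if $|x|\le T$, $\xi'=O(\theta)$, and $\rho\ge0$ has mass $1-\theta|c(x)|$ and is carried within $O(\theta)$ of $x$. Its weight is $O(\theta)$, and small changes of position are absorbed in the perturbation of $c(x)$. We can place \eqref{safe} exactly at $(x,\theta)$. To do so, solve $(1-\theta|c(x)|)z+\theta\xi(c(x))=x$ for $z$, take $\rho$ proportional to $\omega_{B(z,\theta^2)}$, and adjust $\xi'$. So there is a safe pair over every point of $\partial D(\theta)$.

Only finitely many measures $\rho$ occur in the given derivations. Choose $R>T$ and a finite partition of $\overline B_R$ into sets of diameter less than $1$, such that their densities are constant on each set and outside $\overline B_R$. Put $\pi=\omega_{\{|z|>R\}}$. Refine the partition into cells $Q$ of diameter less than $\theta$, and discard the $\omega$-null ones. Let $z_Q$ be the barycenter of $\omega_Q$, and define
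\[ t_Q=(1-\theta|c(z_Q)|)[\omega_Q]+\theta c(z_Q)\ \text{ if }|z_Q|\le T,\qquad t_Q=(\omega_Q,z_Q,\theta)\ \text{ otherwise}. \]
These states are safe. We move them horizontally, as little as we wish, to distinct positions $(a_Q,\theta)$. A partition of unity now gives a $G_\theta$ whose graph is safe and contains all the $t_Q$, and which equals $\pi$ for $|X|\ge R+1$. If $\rho$ is carried by $\overline B_R$ and has constant density on the sets of the first partition, then
\begin{equation}\label{sum}
\Big\|\sum_Q\rho(Q)\,t_Q-[\rho]\Big\|=O(\theta).
\end{equation}

It remains to follow the derivations. Rule (A1) passes to approximations because $\cO_k$ is open.

For (A2), let $v_\theta\to v$ be generated. Add the terms $\rho(Q)t_Q$ one at a time, in decreasing order of $|a_Q-a|$. Apart from its endpoint $t_Q$, the segment used in the step $Q$ consists of multiples of $v_\theta+\sum_{Q'<Q}\rho(Q')t_{Q'}+s\,t_Q$ with $s\ge0$. We apply Lemma \ref{average} with the base point $a_Q$. Since $|a_{Q'}-a_Q|\le2|a_{Q'}-a|$, the left side of its hypothesis is at most
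\[ 2\eta\,q_a(v)+2r^2|v|+4\int|z-a|^2d\rho+o(1)+s\theta^2<\eps_{k+1}\big(\eta(v_\theta)+s\theta\big). \]
So the segment lies in $\cO_k$, and \eqref{sum} gives the limit $v+[\rho]$.

For (A3) we first show how to move a far state $v=\lim v_\theta$. Let $\zeta\in\R^{n+1}$ be horizontal or point straight up, and suppose that the ray from $X(v)$ in the direction $\zeta$ misses $\{|X|\le R_k\}$. The parallel ray from $X(v_\theta)$ meets the side or the top of $D(\theta)$ at a point $Y$. The segment from $v_\theta$ to the pair $(Y,\pi)$ consists of far states. Adding $|\zeta|/|Y-X(v_\theta)|=O(\theta)$ times this pair gives $v+(0,\zeta)$ in the limit. Because $n\ge2$, any two points at the same height outside $\{|X|\le R_k\}$ lie on two intersecting horizontal lines that miss this set. So we can raise a far state, and we can move it to any other position at its height outside that set.

Now split the measure $\rho$ in (A3) into a multiple of $\pi$ and its restrictions to the sets of the first partition. Each nonzero piece is the measure of a far state at height $0$ that is a limit of generated states. For $\pi$ we use the boundary value at $((R+1)e_1,\theta)$. For the other pieces we use \eqref{sum}, in which the $t_Q$ are far and lie over a ball contained in $\{|X|\ge3R_k/2\}$. Move these states and $v_1,\dots,v_N$ horizontally to $x=2R_ke_1$ and add them. Raise the sum until its last coordinate is $\eta$, and then move it horizontally to the required position. The same argument, with no set to avoid, treats $k=0$.
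\end{proof}

\section{Construction of the extension}

\begin{proof}[Proof of sufficiency in Theorem \ref{global}]
The compact sets $\Gamma_k=\{X\in H:d(X,\R^n)\ge\eps_k\}$ exhaust $H$, and $\cO_k$ is empty over $\Gamma_k$. We construct increasing cylinders $D_k=D(\theta_k)\supset\Gamma_k$ with $1/\theta_k>2R_k$, smooth matrices $A_k$, and solutions $U_k\in C(\overline{D_k};\cP)$ with finite dimensional range, such that:
\begin{enumerate}
\item The graph of $U_k$ over $\partial D_k$ is $k$-safe.
\item Up to positive multiples, the graph over $D_k$ contains a $\tau_k$-perturbation $\tilde\cA_k$ of $\cA_k$, whose heights exceed $2\theta_k$.
\item On $\Gamma_k$ we have $A_{k+1}=A_k$ and $\|U_{k+1}-U_k\|\le2^{-k}$.
\item $U_{k+1}(X)$ is within $2^{-k}\min(1,y)$ of $(\cO_k)_X$ if $X\notin D_k$, and of the convex hull of $(\cO_k)_X\cup\{U_k(X)\}$ if $X\in D_k$.
\end{enumerate}
To start, apply Lemma \ref{data} with $k=0$ to the states of $\cA_1$. The set $\Sigma=\overline{D(\theta)}\times\{\pi\}$ is generated by horizontal chords. Proposition \ref{realize}, with $D=\emptyset$ and small $\theta$ and $\sigma$, gives $A_1$ and $U_1$.

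Suppose that $U_k$ is given. Fix $\sigma>0$ with $3\sigma\le2^{-k}\theta_k$ and $4\sigma|a|<\tau_{k+1}$ for all $a\in\cA_{k+1}$. By (1), we can cover $\partial D_k$ by the interiors of finitely many small simplices $\Delta$, each with a measure $\mu_\Delta$, as follows. The set $\Delta\times\{\mu_\Delta\}$ lies in $\cO_k$, its vertices are accessible from $\tilde\cA_k$ with weight less than $1/2$, and $\|U_k-\mu_\Delta\|<\sigma/2$ on $\partial D_k$ near $\Delta$.

By \eqref{robust}, Lemma \ref{data} applies to these vertices together with $\cA_{k+1}$. Take $\theta=\theta_{k+1}$ small. Each $a/|a|$ with $a\in\cA_{k+1}$ is then within $\sigma$ of a generated pair $w_a$. The convex hulls of the approximate vertices lie in $\cO_k$, so they are generated with weight at most $1/2$. Their positions cover an open neighborhood $N$ of $\partial D_k$, and over $\partial D_k$ their values are within $\sigma$ of $U_k$. We put these hulls in $\Sigma$.

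It remains to cover the points $X\in\overline{D_{k+1}}\setminus(D_k\cup N)$. If $|X|\ge2R_k$, we take $(X,\pi)$, which is generated by a horizontal chord that misses $\{|X|\le R_k\}$. If $|X|\le2R_k$, then $y\le\theta_k$. In this case consider each $a\in\tilde\cA_k\cap\cO_{k+1}$ with $q_x(a)\le\eps_{k+1}/4$. There is at least one, coming from $\cB_k$. The line from $X(a)$ through $X$ meets the bottom of $D_{k+1}$ at a point $(x',\theta)$. Since $X(a)$ has height more than $2y$, we have $q_{x'}(a)\le\eps_{k+1}$. By Lemma \ref{average}, the segment from $a$ to the boundary pair at $(x',\theta)$ lies in $\cO_k$. We take its point over $X$, whose weight is at most $1/2$. The resulting set $\Sigma$ is compact, and Proposition \ref{realize} completes the induction.

By (3), $A=\lim A_k$ is smooth and positive definite in $H$, and $U_k(X)$ converges locally uniformly to a probability measure $\omega^X$. So $u_f(X)=\omega^X(f)$ solves \eqref{eq} for every bounded continuous $f$. By (4) and the convexity of the nested fibers, $\omega^X$ is within $2^{1-k}\min(1,y)$ of $(\cO_k)_X$ whenever $X\notin D_k$. Hence $\int d(X,z)\,d\omega^X\to0$ as $X$ leaves the compact subsets of $H$. This gives the boundary values, and the decay at infinity when $f$ has compact support. By \eqref{good},
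\[ |u_f(x,y)-f(x)-yLf(x)|\le(\eps_k+2^{1-k})\,y\,\|f\|_{C^3}\qquad\text{for }y\le\theta_k,\ |X|\le1/\eps_k, \]
which proves \eqref{neumann}.

Finally, let $w$ be a solution with $|w|\le1$ and zero boundary values. The maximum principle gives $|w|\le1-u_g$ for every $g\in C_c$ with $0\le g\le1$. Letting $g\uparrow1$ we get $w=0$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{local}]
We modify $L$ outside $\Omega'$ so that Theorem \ref{global} applies. Take $0\le\psi\in C_c(\R^n)$ whose integer translates sum to $1$. Let $K^0_x$ be the following measure, with its atom at $x$ removed:
\[ \omega+\sum_{j\ge0}\ \sum_{a\in2^{-j}\mathbb Z^n}\psi\big(2^j(x-a)\big)\,\omega_{B(a,2^{-j})}+\sum_{j\ge1}\min\big(1,(|x|-j)_+\big)\,\omega_{\{j<|z|<j+1\}} . \]
The $j$th term of the first sum has mass $1$ and contributes $O(4^{-j})$ to $K^0_x(\phi_x)$. Truncating the sums and rounding the coefficients down gives (K). For large $|x|$ we have $K^0_x(B_1)=\omega(B_1)$, and (K$_\infty$) holds with the single measure $(\omega+\sum_{j\le J}\omega_{\{j<|z|<j+1\}})/\omega(B_1)$ for large $J$.

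Let $\zeta\in C_c(\Omega;[0,1])$ equal $1$ on $\Omega'$. The jump operator with drift $\zeta b$ and kernel $\zeta(x)K_x+(1-\zeta(x))K^0_x$ agrees with $L$ on $\Omega'$ and satisfies (K$_\infty$). It satisfies (K) on $\R^n$, as we see by rounding $\zeta$ and $1-\zeta$ down.
\end{proof}

\section{Examples and remaining cases}

\subsection{Lower semicontinuous kernels}

\begin{lemma}\label{lsc}
Let $L$ be a jump operator on $\R^n$ with $K_x=k(x,z)\,dz$, where $k:\R^{2n}\to(0,\infty]$ is lower semicontinuous and $\int k(x,z)\,dz=\infty$ for every $x$. Then {\rm(K)} holds. Suppose in addition that $m$ is bounded, and that every sequence $x_j\to\infty$ has a subsequence along which $k(x_j,\cdot)/m(x_j)$ converges locally uniformly to a positive continuous function with infinite integral. Then {\rm(K)} and {\rm(K$_\infty$)} hold with the same $\omega$.
\end{lemma}

\begin{proof}
Take a positive, continuous, integrable $w$ with $w(z)\le\inf_{|x|\le|z|}k(x,z)$, and let $\omega$ be proportional to $w\,dz$. For $x$ in a compact set we have $k(x,\cdot)\ge cw$. Given $x_0$, choose $0\le g\in C_c$ with $g<k(x_0,\cdot)$, with $\int g$ large, and with $\int\phi_{x_0}(k(x_0,\cdot)-g)$ small. By lower semicontinuity, $g\le k(x,\cdot)$ for $x$ near $x_0$. For small $\gamma$, the density $(1-\gamma)g+\gamma cw$ therefore serves in (K) for all $x$ near $x_0$. We conclude by compactness.

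Under the additional hypothesis, $\inf_xk(x,z)/m(x)$ is locally bounded away from zero, and we take $w$ below it as well. For a limit function $g$, take $R'\ge R$ large and $\gamma$ small. The density $(1-\gamma)(g-\gamma)_+1_{B_{R'}}+\gamma w$ serves in (K$_\infty$) for all $x$ such that $k(x,\cdot)/m(x)$ is within $\gamma$ of $g$ on $B_{R'}$. The set of limit functions is compact, so finitely many of them suffice.
\end{proof}

Corollary \ref{examples} follows, because the limit functions there are multiples of $e^{\lambda e\cdot z}$ with $|e|=1$.

\begin{proof}[Proof of Corollary \ref{levy}]
Sufficiency follows from Lemma \ref{lsc} and Theorem \ref{local}. Conversely, suppose that $K_x=K_0(\cdot-x)$ satisfies (K) with $\Gamma=\overline B_1$. If $N$ is Lebesgue null, Fubini's theorem gives $K_x(N)=0$ for almost every $x$, and so $\omega(N)=0$. Thus $K_0=k\,dz$ with $\int k=\infty$, and $K_x$ is equivalent to $\omega$ for $x\in\Gamma$. Up to null sets, $\{k>0\}$ is then invariant under small translations. Hence $\omega$ is equivalent to Lebesgue measure.

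Consider the countably many $\kappa$ given by (K) for $\eps=1/j$. The sets $\Gamma_\kappa=\{x\in\Gamma:\kappa\preceq K_x\}$ are closed. Almost every point of $\Gamma$ is a density point of each $\Gamma_\kappa$ that contains it. After a translation we may assume that $0$ is such a point. Let
\[ k_*(z)=\lim_{r\to0}\ \operatorname*{ess\,inf}_{B(z,r)}k . \]
This function is lower semicontinuous, and $k_*\le k$ almost everywhere.

Let $\kappa=g\,dz$ with $0\in\Gamma_\kappa$. Then $k(z)\ge g(z+x)$ for almost every $(x,z)\in\Gamma_\kappa\times\R^n$. For $t>0$, the set $V_t$ of those $z$ for which $\Gamma_\kappa\cap(\{g>t\}-z)$ has positive measure is open, and $k>t$ almost everywhere on it. So $k_*\ge t$ on $V_t$. These sets cover $\R^n$, and $V_t$ contains the density points of $\{g>t\}$. Therefore $k_*>0$ everywhere and $k_*\ge g$ almost everywhere. Since $k$ is almost everywhere the supremum of these $g$, we get $k=k_*$ almost everywhere.
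\end{proof}

\subsection{The role of the hypotheses}

\begin{remark}\label{osc}
The kernel $k(z)=(2+\sin|z|^2)|z|^{-n-1}$ has an extension over every ball, but none over $\R^n$. It satisfies \eqref{doubling}, and (K$_\infty$) would force $K_x/m(x)$ to converge in $L^1(B_1)$ along some sequence $x\to\infty$. This is impossible, since $\sin|z-x|^2$ tends to zero weakly on $B_1$ while its $L^1$ norm stays away from zero.
\end{remark}

\begin{remark}
The converse in Theorem \ref{local} is false for $n=1$, by a planar argument of the kind used in \cite{IM}. Let $k$ be continuous and positive but not log-convex on $(0,\infty)$. Then there are $x_2<x_1<z_1<z_2$ with
\[ k(z_1-x_1)\,k(z_2-x_2)<k(z_1-x_2)\,k(z_2-x_1). \]
So some $f$, made of a positive bump at $z_1$ and a negative bump at $z_2$, has $Lf(x_1)<0<Lf(x_2)$. Suppose that $L$ has an extension over an interval containing these points. By the maximum principle, $\{u_f>0\}$ joins $x_2$ to the first bump and $\{u_f<0\}$ joins $x_1$ to the second. In the half plane these two paths must cross, a contradiction.
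\end{remark}

Two cases are not settled here. One is the description of all the operators that occur when $n=1$. The other is the exact condition at infinity when \eqref{doubling} fails, as it does for Gaussian tails. For such kernels Theorem \ref{local} still decides whether there is an extension over every ball.

\end{document}
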